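\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pn}{\mathfrak{pe}(n)}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\oa}{{\bar 0}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\Sp}{\Sigma^+_{\mathfrak p}}
\DeclareMathOperator{\ch}{ch}
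\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}

\title[Blocks of parabolic category $\cO^\fp$ for $\pn$]{A short proof of the block decomposition of parabolic category $\cO^\fp$ for $\pn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Peng showed that a block of category $\cO$ for the periplectic Lie superalgebra $\pn$ does not split in any parabolic subcategory. We give a short proof from one character identity and Verma's embedding theorem. It treats integral and non-integral weights together. The same identity gives their linkage principle, through an exact multiplicity formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The enveloping algebra of the periplectic Lie superalgebra $\pn$ has too small a centre to detect blocks. The blocks of finite-dimensional modules were determined by other means in \cite{B+9} and \cite{Co}, following partial results in \cite{Ch}. Chen and Coulembier \cite{CC} then found the blocks of the BGG category $\cO$, and Chen and Peng \cite{CP} found those of every parabolic category $\cO^\fp$. Our purpose is to simplify the proof of this last theorem and of the linkage principle on which it was based. We do not discuss the results of \cite{CP} on tilting characters.

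\subsection{}
Let $\g=\pn=\g_{-1}\oplus\g_\oa\oplus\g_1$, where $\g_\oa\cong\gl(n)$. Fix a standard parabolic subalgebra $\fp_\oa\subseteq\g_\oa$ with Levi subalgebra $\fl$, and put $\fp=\fp_\oa\oplus\g_1$. The choice of odd part is harmless, since $\cO^\fp$ depends only on $\fp_\oa$. The simple, standard and costandard modules $L_\la$, $\Delta^\fp_\la$ and $\nabla^\fp_\la$ in $\cO^\fp$ have highest weight $\la-\rho$, where $\la$ runs over the set $\Sp$ of $\fp$-dominant weights. Section \ref{sec:pre} has the definitions.

Put $\alpha_i=\ep_i-\ep_{i+1}$ and $\ov\alpha_i=\ep_i+\ep_{i+1}$. A weight $\mu$ is \emph{strongly linked} to $\la$ if it is reached from $\la$ by zero or more steps $\nu\mapsto s_\beta\nu$, with $\beta$ a positive even root and $\langle\nu,\beta\rangle\in\Z_{>0}$. This is the convention of \cite[Section 5.1]{Hu}, and the one used in the proof of \cite[Theorem 3.4]{CP}.

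\begin{thmA}[{\cite[Theorem A]{CP}}]
Let $\la\in\Sp$.
\begin{enumerate}
\item Suppose that $\la-2\ep_q$ lies in $\Sp$ and is strongly linked to none of the weights $\la-\ov\alpha_i$ with $\langle\la,\alpha_i\rangle=1$. Then $[\nabla^\fp_\la:L_{\la-2\ep_q}]>0$.
\item Suppose that $\alpha_i$ is a root of $\fl$ with $\langle\la,\alpha_i\rangle=1$, and that $\la-\ov\alpha_i$ lies in $\Sp$ and is strongly linked to none of the weights $\la-2\ep_q$. Then $[\Delta^\fp_\la:L_{\la-\ov\alpha_i}]>0$.
\end{enumerate}
\end{thmA}

Let $X=\bigoplus_i\Z\ep_i$. The \emph{integrality classes} of a weight $\la$ are the classes of indices under the relation $\la_i-\la_j\in\Z$. Let $W^{[\la]}$ be the group of permutations preserving each class, and write
\[
\la\sim\mu\quad\Longleftrightarrow\quad \mu\in W^{[\la]}\la+2X.
\]

\begin{thmB}[{\cite[Theorems B and 3.2]{CP}}]
For $\la,\mu\in\Sp$ the following are equivalent:
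\begin{enumerate}
\item[(a)] $L_\la$ and $L_\mu$ lie in the same block of $\cO^\fp$;
\item[(b)] $L_\la$ and $L_\mu$ lie in the same block of $\cO$;
\item[(c)] $\la\sim\mu$.
\end{enumerate}
Thus every non-zero intersection of $\cO^\fp$ with a block of $\cO$ is indecomposable. If the integrality classes of $\la$ have sizes $n_1,\dots,n_k$, then the modules in $\cO^\fp$ with weights in $\la+X$ form $\prod_i(n_i+1)$ blocks. In particular, those with weights in $X$ form $n+1$ blocks.
\end{thmB}

\subsection{}
The substance of Theorem B is (c)$\Rightarrow$(a). In \cite{CP}, Theorem A is proved first, by Pieri's rule and estimates on characters. It is then applied repeatedly to reach a dominant weight, where the earlier classification of blocks is invoked. General non-integral weights require additional equivalences of categories. A second route, indicated in \cite[Remark 3.5]{CP}, combines Theorem A with Brundan's theorem on parabolic blocks for $\gl(n)$ \cite{Br} and a comparison of extension groups.

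Our proof needs none of these ingredients, not even Theorem A. We expand the character of the indecomposable module $\nabla^\fp_\la$ in the characters of standard modules. Every term belongs to the block of $L_\la$, \emph{whether its coefficient is positive or negative}. So there is no need to locate composition factors of $\nabla^\fp_\la$, and the hypotheses on strong linkage disappear. It follows that the block of $L_\la$ depends only on $\la+2X$. We can then choose a representative of this coset for which a given reflection is realized by a single singular vector.

The closest earlier argument is the case $\fp=\mf b$ in \cite[Lemma 5.2 and Proposition 5.6]{CC}. It has the character identity, with all coefficients positive, and the same two kinds of links. What we add is the use of the signed expansion and the choice of representative, which carry that argument over to every $\fp$. Lemma \ref{lem:abacus} is the usual abacus argument for $2$-cores \cite[Section 2.7]{JK}, and $2$-cores already label the blocks in \cite{Co}.

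\subsection{}
Section \ref{sec:pre} fixes notation and states the classical facts about $\gl(n)$ that we use. Theorems A and B are proved in Section \ref{sec:blocks}. The implication (b)$\Rightarrow$(c) does not involve $\fp$, and \cite{CP} quotes it from \cite[Theorem 5.4]{CC}. A reader willing to do the same can stop after Section \ref{sec:blocks}. We prove it in the Appendix, so that no earlier block theorem is assumed.

\section{Preliminaries}\label{sec:pre}

We work over $\C$. As in \cite{CC,CP}, a module is not distinguished from its parity shift.

\subsection{Periplectic Lie superalgebra}
Write $i'=n+i$ for $1\le i\le n$, and let $E_{ab}$ be the matrix units of $\gl(n|n)$. The components $\g_\oa$, $\g_1$ and $\g_{-1}$ of $\g\subset\gl(n|n)$ have the respective bases
\[
a_{ij}=E_{ij}-E_{j'i'},\qquad x_{ij}=E_{ij'}+E_{ji'}\ \ (i\le j),\qquad y_{ij}=E_{i'j}-E_{j'i}\ \ (i<j).
\]
The $a_{ii}$ span the Cartan subalgebra $\h$. The dual basis $\ep_1,\dots,\ep_n$ is orthonormal for $\langle\cdot,\cdot\rangle$, and we write $\la=\sum_i\la_i\ep_i$. The three elements above have weights $\ep_i-\ep_j$, $\ep_i+\ep_j$ and $-\ep_i-\ep_j$.

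Let $\fn_\oa^+$ and $\fn_\oa^-$ be spanned by the $a_{ij}$ with $i<j$ and with $i>j$, respectively. Put
\[
\mf b=\h\oplus\fn^+_\oa\oplus\g_1,\qquad \fn^-=\fn^-_\oa\oplus\g_{-1},\qquad \rho=\sum_i(n-i)\ep_i,\qquad W=\mf S_n.
\]
We write $\mu\le\la$ if $\la-\mu\in\sum_i\Z_{\ge0}\alpha_i$.

The Levi subalgebra $\fl$ divides $\{1,\dots,n\}$ into intervals, which we call \emph{segments}. Its Weyl group $W_\fl$ consists of the permutations preserving each segment. Set
\[
X_\fl=\{\la\in\h^*\mid \la_i-\la_j\in\Z\text{ whenever $i,j$ lie in the same segment}\}.
\]
A weight in $X_\fl$ is \emph{$\fl$-regular} if its coordinates are distinct on each segment. It belongs to $\Sp$ if they strictly decrease on each segment. Every $\fl$-regular $\la$ has a unique $W_\fl$-conjugate $\la^+\in\Sp$.

\subsection{Representations}

\subsubsection{The even part}
Let $M^\oa_\la$ and $L^\oa_\la$ be the Verma and simple $\g_\oa$-modules of highest weight $\la-\rho$. For $\la\in\Sp$, let $M^{\fp_\oa}_\la$ be the corresponding parabolic Verma module. We use three textbook facts.
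\begin{enumerate}
\item[(F1)] The kernel of $M^\oa_\la\twoheadrightarrow M^{\fp_\oa}_\la$ is the sum of the submodules $M^\oa_{s_\alpha\la}$, for $\alpha$ a simple root of $\fl$. Moreover $\ch M^{\fp_\oa}_\la=\sum_{w\in W_\fl}\sgn(w)\ch M^\oa_{w\la}$. See \cite[Sections 9.4 and 9.6]{Hu}.
\item[(F2)] If $\beta$ is a positive even root and $\langle\la,\beta\rangle\in\Z_{>0}$, then $M^\oa_{s_\beta\la}$ embeds in $M^\oa_\la$. This is Verma's theorem \cite[Theorem 4.6]{Hu}.
\item[(F3)] If $[M^\oa_\la:L^\oa_\mu]>0$, then $\mu$ is strongly linked to $\la$ \cite[Theorem 5.1]{Hu}.
\end{enumerate}

\subsubsection{The categories $\cO$ and $\cO^\fp$}
The category $\cO$ consists of the finitely generated, $\h$-semisimple, locally $\mf b$-finite $\g$-modules. They have finite length. The simple ones are the modules $L_\la$ of highest weight $\la-\rho$, and their characters are linearly independent. The locally $\fp$-finite modules form the Serre subcategory $\cO^\fp$, whose simple objects are the $L_\la$ with $\la\in\Sp$. It contains
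\[
\Delta^\fp_\la=\Ind_{\g_\oa\oplus\g_1}^{\g}M^{\fp_\oa}_\la,\qquad
\nabla^\fp_\la=\Coind_{\g_\oa\oplus\g_{-1}}^{\g}(M^{\fp_\oa}_\la)^\vee\qquad(\la\in\Sp),
\]
where $\vee$ is the usual character-preserving duality for $\g_\oa$. We omit the superscript when $\fp=\mf b$.

By adjunction, $\Delta^\fp_\la$ has simple top $L_\la$ and $\nabla^\fp_\la$ has simple socle $L_\la$. Hence both lie in the block of $\cO^\fp$ containing $L_\la$. The PBW theorem gives
\begin{equation}\label{eq:pbw}
\ch\Delta^\fp_\la=\ch M^{\fp_\oa}_\la\prod_{i<j}(1+e^{-\ep_i-\ep_j}),\qquad
\ch\nabla^\fp_\la=\ch M^{\fp_\oa}_\la\prod_{i\le j}(1+e^{-\ep_i-\ep_j}).
\end{equation}

\subsubsection{Degrees}
Put $d=\sum_ia_{ii}$, $|\mu|=(\mu-\rho)(d)$ and $N=n(n-1)/2$. The eigenvalues of $d$ on $\Delta^\fp_\mu$ are $|\mu|,|\mu|-2,\dots,|\mu|-2N$, and the top eigenspace is $M^{\fp_\oa}_\mu$. The top eigenspace of $L_\nu$ is $L^\oa_\nu$, because $L_\nu$ is a quotient of $\Ind_{\g_\oa\oplus\g_1}^\g L^\oa_\nu$. Taking $|\mu|$-eigenspaces in a composition series of $\Delta^\fp_\mu$, we get
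\begin{equation}\label{eq:top}
[\Delta^\fp_\mu:L_\nu]=[M^{\fp_\oa}_\mu:L^\oa_\nu]\qquad\text{if }|\nu|=|\mu|.
\end{equation}

\section{Blocks in $\cO^\fp$}\label{sec:blocks}

\subsection{A character identity}
For $\la\in\Sp$, put
\[
P=\{q\mid\la-2\ep_q\in\Sp\},\qquad
Q=\{i\mid\alpha_i\text{ is a root of }\fl,\ \langle\la,\alpha_i\rangle=1,\ \la-\ov\alpha_i\in\Sp\}.
\]

\begin{prop}\label{prop:id}
We have
\begin{equation}\label{eq:id}
\ch\nabla^\fp_\la=\ch\Delta^\fp_\la+\sum_{q\in P}\ch\Delta^\fp_{\la-2\ep_q}-\sum_{i\in Q}\ch\Delta^\fp_{\la-\ov\alpha_i}+R,
\end{equation}
where $R$ is a finite integral combination of characters $\ch\Delta^\fp_\mu$ with $|\la|-|\mu|\in\{4,6,\dots\}$. The weights in the two sums are pairwise distinct. They are exactly the weights $(\la-2\ep_q)^+$ for which $\la-2\ep_q$ is $\fl$-regular.
\end{prop}

\begin{proof}
For $\mu\in X_\fl$ let $\chi_\mu=\sum_{w\in W_\fl}\sgn(w)\ch\Delta_{w\mu}$. Then $\chi_{w\mu}=\sgn(w)\chi_\mu$ for $w\in W_\fl$, so $\chi_\mu=0$ unless $\mu$ is $\fl$-regular. By (F1) and \eqref{eq:pbw}, $\chi_\mu=\ch\Delta^\fp_\mu$ for $\mu\in\Sp$. The two products in \eqref{eq:pbw} differ by a $W$-invariant factor, and $e^\eta\ch\Delta_\mu=\ch\Delta_{\mu+\eta}$. Therefore
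\begin{equation}\label{eq:chi}
\ch\nabla^\fp_\la=\chi_\la\prod_{q=1}^n(1+e^{-2\ep_q})=\sum_{J\subseteq\{1,\dots,n\}}\chi_{\la-2\sum_{q\in J}\ep_q}.
\end{equation}
The empty set contributes $\ch\Delta^\fp_\la$, and the sets with at least two elements contribute $R$. For $J=\{q\}$ there are three cases.
\begin{itemize}
\item If $q$ ends its segment, or $\la_q-\la_{q+1}\ge3$, then $\la-2\ep_q\in\Sp$.
\item If $q$ does not end its segment and $\la_q-\la_{q+1}=2$, then $\la-2\ep_q$ is not $\fl$-regular.
\item If $q$ does not end its segment and $\la_q-\la_{q+1}=1$, then $s_{\alpha_q}(\la-2\ep_q)=\la-\ov\alpha_q$, and the term is $-\chi_{\la-\ov\alpha_q}$. The weight $\la-\ov\alpha_q$ weakly decreases on each segment, so it is $\fl$-regular exactly when $q\in Q$.
\end{itemize}
This gives the two sums. Their weights are distinct because the vectors $2\ep_q$ and $\ep_i+\ep_{i+1}$ are.
\end{proof}

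\subsection{Proof of Theorem B}
For an $\fl$-regular weight $\la$, let $\cB(\la)$ be the block of $\cO^\fp$ containing $L_{\la^+}$. By definition, $\cB$ is $W_\fl$-invariant.

\begin{lem}\label{lem:step}
If $\la$ and $\la-2\ep_q$ are $\fl$-regular, then $\cB(\la)=\cB(\la-2\ep_q)$.
\end{lem}

\begin{proof}
Applying an element of $W_\fl$, we may assume that $\la\in\Sp$. The group spanned by the characters of modules in $\cO^\fp$ is the direct sum of the corresponding groups for the blocks. Project \eqref{eq:id} to the summand of a block other than $\cB(\la)$. The left side becomes zero. On the right there remain the terms whose standard modules lie in that block. Characters of distinct standard modules are linearly independent, so no term with non-zero coefficient remains. By Proposition \ref{prop:id}, the coefficient of $\ch\Delta^\fp_{(\la-2\ep_q)^+}$ is $\pm1$. Hence this module lies in $\cB(\la)$.
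\end{proof}

\begin{lem}\label{lem:abacus}
If $\la$ and $\mu$ are $\fl$-regular and $\la-\mu\in2X$, then $\cB(\la)=\cB(\mu)$.
\end{lem}

\begin{proof}
Split each segment into at most two parts according to the class of $\la_i$ modulo $2\Z$. The weight $\mu$ gives the same parts. For each part $I$, choose $c\in\C$ such that $\la_i,\mu_i\in c+2\Z_{\ge0}$ for all $i\in I$. In steps of $2$, lower the smallest coordinate of $\la$ on $I$ to $c$, then the next smallest to $c+2$, and so on. Every weight along the way is $\fl$-regular, so $\cB$ is unchanged by Lemma \ref{lem:step}. Do the same for $\mu$. The two final weights are $W_\fl$-conjugate.
\end{proof}

Every coset of $2X$ in $X_\fl$ meets $\Sp$. We can therefore extend $\cB$ to a function on all of $X_\fl$ that is constant on these cosets. It is still $W_\fl$-invariant.

\begin{lem}\label{lem:refl}
Let $\la\in X_\fl$ and $\beta=\ep_i-\ep_j$ with $i<j$. If $\langle\la,\beta\rangle\in\Z$, then $\cB(s_\beta\la)=\cB(\la)$.
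\end{lem}

\begin{proof}
If $i$ and $j$ lie in the same segment, then $s_\beta\in W_\fl$. If $\langle\la,\beta\rangle$ is even, then $s_\beta\la\in\la+2X$. So assume that the segments differ and that $\langle\la,\beta\rangle$ is odd.

Both sides of the claim depend only on $\la+2X$. Within this coset, first arrange that
\[
\langle\la,\alpha\rangle\ge2\quad\text{for every simple root $\alpha$ of $\fl$}.
\]
Then add one even integer to all coordinates in the segment of $i$, so that $\langle\la,\beta\rangle=1$. Since $\langle\beta,\alpha\rangle\le1$ for the roots $\alpha$ of $\fl$, both $\la$ and $s_\beta\la=\la-\beta$ lie in $\Sp$.

By (F2), $M^\oa_\la$ has a non-zero vector $v$ of weight $\la-\rho-\beta$ killed by $\fn_\oa^+$. By (F1), each weight of the kernel of $M^\oa_\la\to M^{\fp_\oa}_\la$ is $\le\la-\rho-2\alpha$ for some simple root $\alpha$. No simple root occurs twice in $\beta$, so $v$ has non-zero image in $M^{\fp_\oa}_\la\subseteq\Delta^\fp_\la$. This image is also killed by $\g_1$. Thus $L_{\la-\beta}$ is a composition factor of $\Delta^\fp_\la$.
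\end{proof}

\begin{proof}[Proof of Theorem B]
The group $W^{[\la]}$ preserves $\la+X$, and it is generated by the reflections $s_\beta$ such that $\langle\cdot,\beta\rangle$ is integral on $\la+X$. Hence Lemmas \ref{lem:abacus} and \ref{lem:refl} give (c)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) holds because the block decomposition of $\cO$ restricts to a decomposition of $\cO^\fp$. For (b)$\Rightarrow$(c), see \cite[Theorem 5.4]{CC} or Proposition \ref{prop:sep} below.

It remains to count. The $\sim$-class of a weight in $\la+X$ records, for each integrality class, how many coordinates lie in each of the two possible cosets of $2\Z$. There are $\prod_i(n_i+1)$ possibilities. Each $\sim$-class is a union of cosets of $2X$ in $X_\fl$, and so meets $\Sp$.
\end{proof}

\subsection{Proof of Theorem A}
Let $\nu\in\Sp$ with $|\nu|=|\la|-2$. The number $|\nu|$ is not an eigenvalue of $d$ on any standard module occurring in $R$. Taking the coefficient of $\ch L_\nu$ in \eqref{eq:id} and using \eqref{eq:top}, we obtain
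\begin{equation}\label{eq:mult}
[\nabla^\fp_\la:L_\nu]-[\Delta^\fp_\la:L_\nu]
=\sum_{q\in P}[M^{\fp_\oa}_{\la-2\ep_q}:L^\oa_\nu]-\sum_{i\in Q}[M^{\fp_\oa}_{\la-\ov\alpha_i}:L^\oa_\nu].
\end{equation}
For (1), take $\nu=\la-2\ep_q$. The first sum is positive and the second vanishes by (F3), so $[\nabla^\fp_\la:L_\nu]>0$. For (2), take $\nu=\la-\ov\alpha_i$. The second sum is positive and the first vanishes by (F3), so $[\Delta^\fp_\la:L_\nu]>0$. \qed

\begin{rem}
The version in coordinates, \cite[Theorem 3.4]{CP}, also follows. If $\langle\la,\alpha_i\rangle=1$, then $\la-\ov\alpha_i=s_{\alpha_i}(\la-2\ep_i)$ is $W$-conjugate to $\la-2\ep_q$ only when $\la_i=\la_q$. Moreover $\la-2\ep_q<\la-\ov\alpha_i$ for $q\le i$, and the reverse inequality holds for $q>i$. So the linkage hypothesis of (1) holds if no $i\ge q$ satisfies $\la_i=\la_q$ and $\langle\la,\alpha_i\rangle=1$. That of (2) holds if no $q>i$ satisfies $\la_q=\la_i$.
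\end{rem}

\section{Appendix}

Here we prove the half of \cite[Theorem 5.4]{CC} used above.

\begin{prop}\label{prop:sep}
If $L_\la$ and $L_\mu$ lie in the same block of $\cO$, then $\la\sim\mu$.
\end{prop}

As in \cite{CC}, the tool is the fake Casimir element of \cite{B+9,Co}. Lemma \ref{lem:cas} is a form of \cite[Proposition 5.7]{CC}. The proof of Lemma \ref{lem:gen} is the familiar odd reflection computation for typical weights; compare \cite{PS,Se}.

Let $[a]$ denote the class of $a$ in $\C/2\Z$, and put $c(\la)=\sum_i[\la_i]$ in the free abelian group on the set $\C/2\Z$. Then $\la\sim\mu$ if and only if $\la-\mu\in X$ and $c(\la)=c(\mu)$. Call $\la$ \emph{good} if $[\Delta_\mu:L_\la]>0$ implies $c(\mu)=c(\la)$. We will show that every weight is good.

Let $\varphi$ be the linear form on $\h^*$ with $\varphi(\ep_i)=2^{-i}$. It is positive on the roots of $\mf b$ and negative on those of $\fn^-$.

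\subsection{Generic weights}

\begin{lem}\label{lem:gen}
If the differences $\nu_i-\nu_j$, $i<j$, are all sufficiently large in absolute value, then $\nu$ is good.
\end{lem}

\begin{proof}
List the weights $\ep_i+\ep_j$, $i<j$, in strictly increasing order of $\varphi$. Let $x_r$ and $y_r$, $1\le r\le N$, be the corresponding $x_{ij}$ and $y_{ij}$. Comparing weights, we see that $[\fn^+_\oa,y_r]\subseteq\sum_{s<r}\C y_s$, and that $[x_r,y_s]\in\fn^+_\oa$ for $s<r$.

Let $v_0\in L_\nu$ be a highest weight vector and put $v_r=y_rv_{r-1}$. Since $y_sv_{r-1}=0$ for $s<r$, induction on $r$ gives $\fn^+_\oa v_r=0$. Induction on $s$ then gives $x_rv_s=0$ for $s<r$. Hence, if $x_r=x_{ij}$,
\[
x_rv_r=[x_r,y_r]v_{r-1}=(a_{jj}-a_{ii})v_{r-1}=(\nu_j-\nu_i+m_r)v_{r-1},
\]
where the integer $m_r$ is independent of $\nu$. These scalars are non-zero by hypothesis, so $v_N\ne0$. Thus $|\nu|$ and $|\nu|-2N$ are both eigenvalues of $d$ on $L_\nu$. If $[\Delta_\mu:L_\nu]>0$, this forces $|\mu|=|\nu|$. Then $\mu\in W\nu$ by \eqref{eq:top} and (F3).
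\end{proof}

\subsection{Translation functors}
Let $V=\C^{n|n}$, with basis vectors $e_k$ and $e_{k'}$ of weights $\ep_k$ and $-\ep_k$. The matrices $\left(\begin{smallmatrix}A&B\\C&A^t\end{smallmatrix}\right)$ with $B^t=-B$ and $C^t=C$ form a $\g$-stable complement $\g'$ to $\g$ in $\gl(n|n)$. The invariant form $\frac12\operatorname{str}(uu')$ identifies $\g'$ with $\g^*$. The resulting $\g$-invariant tensor is
\[
\Omega=\sum_{i,j}a_{ij}\otimes(E_{ji}+E_{i'j'})-\sum_{i<j}y_{ij}\otimes(E_{ij'}-E_{ji'})+\Omega_1,\qquad\Omega_1\in\g_1\otimes\g'.
\]
It acts on $M\otimes V$ as a $\g$-endomorphism, naturally in $M\in\cO$. Let $\theta_aM$ be its generalized eigenspace for the eigenvalue $a+1-n$. The functors $\theta_a$ are exact, and $M\otimes V=\bigoplus_{a\in\C}\theta_aM$.

\begin{lem}\label{lem:cas}
The module $\theta_a\Delta_\mu$ has a filtration with quotients $\Delta_{\mu\pm\ep_k}$, where $\mu_k=a$.
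\end{lem}

\begin{proof}
Let $v\in\Delta_\mu$ be a highest weight vector, taken to be even. Put
\[
(u_1,\dots,u_{2n})=(e_1,\dots,e_n,e_{n'},\dots,e_{1'}),
\]
so that $\varphi$ strictly decreases on the weights. By the tensor identity, the vectors $v\otimes u_r$ form a free $U(\fn^-)$-basis of $\Delta_\mu\otimes V$. The first $r$ of them span over $U(\fn^-)$ a $\g$-submodule $F_r$. The quotient $F_r/F_{r-1}$ is $\Delta_{\mu+\ep_k}$ if $u_r=e_k$, and $\Delta_{\mu-\ep_k}$ if $u_r=e_{k'}$.

Modulo $\fn^-(\Delta_\mu\otimes V)$, we have $zv\otimes u\equiv-v\otimes zu$ for $z\in\fn^-$. Also $\fn_\oa^+$ and $\g_1$ kill $v$. For $u_r\in\{e_k,e_{k'}\}$ this gives
\[
\Omega(v\otimes u_r)\equiv v\otimes\Big(\mu_k-(n-k)-\sum_{i>j}(E_{ii}-E_{j'j'})-\sum_{i<j}(E_{i'i'}+E_{j'j'})\Big)u_r.
\]
The two sums, with their signs, contribute $-(k-1)$ on $e_k$ and $(n-k)-(n-1)$ on $e_{k'}$. In both cases the right side is $(\mu_k+1-n)\,v\otimes u_r$. A vector of $\fn^-(\Delta_\mu\otimes V)$ with the same weight as $v\otimes u_r$ lies in $F_{r-1}$, by our ordering. So $\Omega$ preserves the filtration and acts on $F_r/F_{r-1}$ by $\mu_k+1-n$.
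\end{proof}

\begin{lem}\label{lem:desc}
If $[L_\la\otimes V:L_\nu]>0$ and $\nu$ is good, then $\la$ is good.
\end{lem}

\begin{proof}
Choose $a$ such that $L_\nu$ occurs in $\theta_aL_\la$, and suppose that $[\Delta_\mu:L_\la]>0$. By exactness and Lemma \ref{lem:cas}, $L_\nu$ occurs in some $\Delta_{\mu\pm\ep_k}$ with $\mu_k=a$. Since $\nu$ is good, $c(\mu)=c(\nu)+[a]-[a+1]$. This holds in particular for $\mu=\la$, and the right side is independent of $\mu$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sep}}
Let $\la\in\h^*$ and $t\in\Z_{>0}$. The vector
\[
\bigotimes_{k=1}^{n-1}(e_1\wedge\dots\wedge e_k)^{\otimes t}\in V^{\otimes tN}
\]
has weight $t\rho$ and is killed by $\fn^+_\oa$ and $\g_1$. Tensoring it with a highest weight vector of $L_\la$ shows that $L_{\la+t\rho}$ occurs in $L_\la\otimes V^{\otimes tN}$. Hence there is a chain of simple modules from $L_\la$ to $L_{\la+t\rho}$, each occurring in the tensor product of its predecessor with $V$. For large $t$, the weight $\la+t\rho$ is good by Lemma \ref{lem:gen}. So $\la$ is good by Lemma \ref{lem:desc}.

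Consequently every composition factor $L_\nu$ of $\Delta_\mu$ satisfies $\nu\sim\mu$. By \eqref{eq:chi} for $\fp=\mf b$, the same is true of $\nabla_\mu$.

Finally, let $0\to L_\mu\to E\to L_\la\to0$ be a non-split extension in $\cO$. Then $\mu-\la\in X$. If $\varphi(\mu-\la)\le0$, a weight vector lifting the highest weight vector of $L_\la$ is singular and generates $E$. So $E$ is a quotient of $\Delta_\la$. If $\varphi(\mu-\la)>0$, the highest weight vector of $L_\mu$ survives in $E/\fn^-E$. Adjunction then gives a map $E\to\nabla_\mu$ that is non-zero on the socle $L_\mu$, and hence injective. In either case $\la\sim\mu$. Non-split extensions between simple modules generate the block relation, so the proposition follows. \qed

\end{document}
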